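\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\def\ot{\otimes}
\def\op{\oplus}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fk{{\mathfrak k}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fs{{\mathfrak s}}
\def\fsl{\mathfrak{sl}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ad}{ad}

\newtheorem{prop}{Proposition}

\begin{document}

\title[Compactifying the contact manifold of a cubic]{Smooth compactifications of the contact manifold of a cubic form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Hwang and Manivel attached a homogeneous quasi-projective contact
manifold $X_c$ to every cubic form $c$ which is not a cone. Their main
result \cite[Proposition 6]{hm} says that $X_c$ has a smooth projective
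contact compactification exactly when $c$ is the cubic norm of a
semisimple Jordan algebra. This note corrects that criterion and gives it a
short proof.

A correction is unavoidable, because the statement as printed is false:
\emph{every} $X_c$ is an open contact submanifold of the projectivized
cotangent bundle of a projective manifold (Proposition \ref{cotangent}).
The argument of \cite{hm} goes through a theorem which assumes $b_2=1$, so
it only concerns compactifications of Picard number one. We prove the
criterion for these, and also for Fano contact compactifications and for
all contact compactifications other than projectivized cotangent bundles
(Proposition \ref{main}).

The known proof rests on two substantial results. The first is Kebekus'
theorem that the variety of minimal rational tangents is smooth \cite{keb}.
The second is the classification of smooth Legendrian varieties defined by
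cubics \cite[Corollary 26]{lm}. It depends on \cite{ekp,cs}, hence on Zak's
classification of Severi varieties, and on a step supplied later by Ding
and Luo \cite{dl} (see \cite[Remark 4.3]{ye}). Pirio and Russo \cite{pr}
found another route to Jordan algebras, through quadro-quadric Cremona maps.
Proofs of the LeBrun--Salamon conjecture itself have also been announced
recently \cite{oai,hlw,fu}.

We use none of these results. Kebekus' theorem is replaced by two textbook
facts: orbits of unipotent groups in affine space are closed, and the fixed
locus of a $\CC^*$-action on a smooth variety is smooth. They show that a
smooth compactification of Picard number one forces an explicit graded
algebra to be smooth (Propositions \ref{restriction} and \ref{small}).
Counting the generators of this algebra and expanding one cubic then gives
Springer's axioms for a Jordan norm, with no classification (Proposition
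\ref{jordan}). The converse comes, as in \cite{hm}, from the
Freudenthal--Tits Lie algebras (Proposition \ref{adjoint}).

\section{The coadjoint orbit of a cubic}

We start with the construction of \cite{hm}. Varieties are complex, and
$\PP$ denotes spaces of lines. Consider a symmetric trilinear form $c$ on a
vector space $V$ of dimension $p\ge 1$, and write $c(v)=c(v,v,v)$ and
$B(v,v')=c(v,v',\cdot)\in V^*$. Fix coordinates $v_1,\dots,v_p$ on $V$.
The standing hypothesis of \cite{hm} is the following.

\medskip\noindent{\sc Assumption}. {\it The values of $B$ span $V^*$.
Equivalently, the partial derivatives $\partial_1c,\dots,\partial_pc$ are
linearly independent.}

\medskip
Take a plane $W$ with a basis $e,f$ and the skew form $\omega$ such that
$\omega(e,f)=1$. The graded Lie algebra
$$\fn=\fn_1\op\fn_2\op\fn_3=(V\ot W)\op V^*\op W$$
has the brackets
$$[v\ot w,v'\ot w']=\omega(w,w')B(v,v'),\qquad [v^*,v\ot w]=v^*(v)\,w.$$
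Let $N=\exp\fn$, and let $P\subset SL(W)$ be the stabilizer of $\CC e$. Set
$$G=N\rtimes SL(W),\qquad H=\exp(V\ot e)\rtimes P,\qquad X_c=G/H,$$
and write $\fg,\fh$ for the Lie algebras of $G,H$. The manifold $X_c$ has
dimension $2p+3$. Its $N$-orbits are the fibers of the projection
$\psi:X_c\to\PP W$, and we put $L=\psi^*\mathcal O(1)$.

For $w\in W$ define $\lambda_w\in\fg^*$ by
$\lambda_w(\eta)=\omega(w,\eta_3)$, where $\eta_i$ denotes the component of
$\eta\in\fg$ in $\fn_i$. Put $\lambda=\lambda_e$ and
$$\widehat X=G\lambda=\{n\lambda_w : n\in N,\ w\neq 0\},\qquad
U=\{n\lambda_{f+te} : n\in N,\ t\in\CC\}.$$
Parts (1) and (3) of the next statement are in \cite{hm}; we include proofs.

\begin{prop}\label{orbit}
\begin{enumerate}
\item The stabilizer of $[\lambda]\in\PP\fg^*$ is $H$. This embeds $X_c$ in
$\PP\fg^*$, with punctured cone $\widehat X$ and hyperplane bundle $L$.
\item $U$ is an affine space, and it is closed in $\fg^*$.
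\item $\Pic X_c=\ZZ L$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The group $P$ fixes $[\lambda]$. Restriction to $\fn_3$, on which $N$
acts trivially, shows that the stabilizer lies in $N\rtimes P$. Since $N$
is unipotent, the stabilizer of $[\lambda]$ in $N$ is connected and fixes
$\lambda$. Its Lie algebra consists of the $\eta\in\fn$ with
$\lambda([\eta,\fg])=0$. The vanishing of $\lambda([\eta,\cdot])$ on
$\fn_2$, $\fn_1$ and $\fsl(W)$ means respectively that $\eta_1\in V\ot e$,
that $\eta_2=0$ and that $\eta_3=0$. So the stabilizer is $H$. The map
$\psi$ is induced by the linear projection $\fg^*\to\fn_3^*$, which does
not vanish on $\widehat X$. Hence $L$ is the hyperplane bundle.

(2) The set $U$ is the orbit of $\lambda_f$ under the unipotent radical of
$N\rtimes P$. An orbit of a unipotent group in an affine variety is an
affine space, and is closed by the Kostant--Rosenlicht theorem \cite{ros}.

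(3) The cone $\widehat X$ meets the affine hyperplane on which $e\in\fn_3$
takes the value $-1$ exactly along $U$. So $U$ is isomorphic to the
complement in $X_c$ of the irreducible fiber $\psi^{-1}[e]$, whose class
$L$ therefore generates $\Pic X_c$. It is not torsion, since $X_c$ contains
the projective line $\{[\lambda_w]: w\neq 0\}$.
\end{proof}

The translates of this projective line will be called the \emph{lines} of
$X_c$. We regard sections of $L^k$ as regular functions on $\widehat X$,
homogeneous of degree $k$. In particular the elements of $\fg$ are sections
of $L$. Consider the map
$$\tau:V\to\widehat X,\qquad \tau(v)=\exp(v\ot f)\,\lambda .$$
We have $\tau(v)=\lambda\circ\exp\delta$, where $\delta=-\ad(v\ot f)$ kills
$V\ot f$ and $\fn_3$, and
$$\delta(a)=v\ot af\quad (a\in\fsl(W)),\qquad \delta(v'\ot e)=B(v,v'),\qquad
\delta(v^*)=v^*(v)f.$$
Let $a_0\in\fsl(W)$ send $f$ to $e$ and $e$ to $0$. The values of $\tau(v)$
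on $f\in\fn_3$, $v^*$, $v'\ot e$ and $a_0$ are then
\begin{equation}\label{tau}
1,\qquad v^*(v),\qquad \tfrac12c(v,v,v'),\qquad \tfrac16c(v).
\end{equation}
Moreover $\tau(v)$ vanishes on $e\in\fn_3$, on $V\ot f$, and on the
stabilizer of $\CC f$ in $\fsl(W)$.

The key observation is that, although we do not know all the sections of
$L^k$, we know their pull-backs by $\tau$.

\begin{prop}\label{restriction}
For $k\ge 0$, the functions $F\circ\tau$ with $F\in\Gamma(X_c,L^k)$ are
exactly the forms of degree $k$ in the polynomials $1$, $v_j$,
$\partial_jc$, $c$.
\end{prop}

\begin{proof}
By (\ref{tau}), these forms are the pull-backs of the forms of degree $k$ on
$\fg^*$, and the latter are sections of $L^k$.

Conversely, let $F\in\Gamma(X_c,L^k)$. Since $U$ is closed, $F$ agrees on
$U$ with a polynomial $\Phi$ on $\fg^*$. Since $\exp(v\ot f)$ fixes
$\lambda_f$, we have
$$s\lambda_f+t\tau(v)=\exp(v\ot f)\,\lambda_{sf+te}.$$
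This point lies in $\widehat X$ for $(s,t)\ne(0,0)$, and in $U$ for $s=1$.
Thus $F(s\lambda_f+t\tau(v))$ is a binary form of degree $k$ in $(s,t)$,
and $F(\tau(v))$ is the coefficient of $t^k$ in $\Phi(\lambda_f+t\tau(v))$.
In other words $F\circ\tau=\Phi_k\circ\tau$, where $\Phi_k$ is the term of
degree $k$ in the Taylor expansion of $\Phi$ at $\lambda_f$.
\end{proof}

\section{Contact structures and cotangent bundles}

The hyperplane $\ker\lambda/\fh$ of $\fg/\fh$ is $H$-invariant. It defines
the $G$-invariant distribution $D\subset TX_c$ of \cite{hm}, and
$TX_c/D\cong L$. Following \cite{hm}, we call \emph{smooth contact
compactification} of $X_c$ a projective contact manifold which contains $X_c$
as a dense open subset and whose contact distribution restricts to $D$.

For any manifold $M$, the bundle $\PP T^*M$ is a contact manifold. The
contact hyperplane at a point $[\alpha]$ is the preimage of $\ker\alpha$
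under the differential of the projection to $M$.

\begin{prop}\label{cotangent}
For every $c$, the distribution $D$ is a contact structure, and $X_c$ has a
smooth contact compactification of the form $\PP T^*M$.
\end{prop}

\begin{proof}
The subspace $(V\ot e)\op V^*\op\CC e$ is a $P$-stable subalgebra of $\fn$.
Hence
$$K=\exp\big((V\ot e)\op V^*\op\CC e\big)\rtimes P$$
is a closed subgroup of $G$ containing $H$. The quotient $M_0=G/K$ is a
quasi-projective manifold of dimension $p+2$.

The form $\lambda$ vanishes on the Lie algebra $\fk$ of $K$, so it is a
cotangent vector at the base point of $M_0$. By Proposition \ref{orbit}, the
stabilizer of $[\lambda]\in\PP T^*M_0$ is $H$. Its orbit is therefore
isomorphic to $X_c$, and is open because $\dim\PP T^*M_0=2p+3$. The contact
hyperplane at $[\lambda]$ is the preimage of $\ker\lambda/\fk$ in $\fg/\fh$,
namely $\ker\lambda/\fh$. By $G$-invariance, the contact structure of
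$\PP T^*M_0$ restricts to $D$. Now take for $M$ any smooth projective
compactification of $M_0$, which exists by Hironaka's theorem.
\end{proof}

\noindent{\it Remark}. The cubic $x^3+y^3$ satisfies the Assumption and is
not the norm of a semisimple Jordan algebra (see the list below). It is thus
a counterexample to \cite[Proposition 6]{hm} as printed. For $c=x^3$, the
Legendrian foliation by the fibers of $X_c\to M_0$ appears in the study of
marked contact Engel structures \cite{mns}.

\section{Jordan algebras and adjoint varieties}

Write $v^\#=dc_v\in V^*$, so that
\begin{equation}\label{taylor}
c(v+w)=c(v)+\langle v^\#,w\rangle+\langle w^\#,v\rangle+c(w)
\qquad (v,w\in V).
\end{equation}
We recall Springer's construction \cite{spr}, \cite[II.4.3]{mcc}. Let
$u\in V$ satisfy $c(u)=1$, and let $\beta:V\to V^*$ be the Hessian of
$-\log c$ at $u$. Suppose that
\begin{equation}\label{springer}
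\beta\text{ is invertible, and }v^\natural:=\beta^{-1}v^\#
\text{ satisfies }(v^\natural)^\natural=c(v)\,v .
\end{equation}
Then $V$ carries a Jordan algebra structure with unit $u$, norm $c$ and
trace form $\beta$. It is semisimple since $\beta$ is nondegenerate.

Up to a linear change of variables, the cubic norms of semisimple Jordan
algebras are $x^3$, the products $x\,q(y)$ with $q$ a nondegenerate
quadratic form in $p-1\geq 1$ variables, and the determinants of Hermitian
$3\times3$ matrices over the four complex composition algebras. As usual,
$x^3$ and $xy^2$ count as the cubic norms of $\CC$ and $\CC\times\CC$.

We shall recognize these cubics by means of the algebra
$$A_c=\CC\Big[\frac{\partial_1c}{c},\dots,\frac{\partial_pc}{c},\
\frac{v_1}{c},\dots,\frac{v_p}{c},\ \frac1c\Big]\subset\CC(V).$$
This is the coordinate ring of an affine chart of the Legendrian variety
studied in \cite{lm}; see \cite[Section 2]{ye}. That smoothness implies
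identity (\ref{legendre}) below is due to Ding and Luo
\cite[Proposition 2.9]{dl}, and another proof is in
\cite[Proposition 4.1]{ye}. The rest of our argument is modeled on the
matrix identity $\det(v^{-1}-1)=\det(1-v)/\det v$.

\begin{prop}\label{jordan}
If $\Spec A_c$ is smooth, then $c$ is the cubic norm of a semisimple Jordan
algebra.
\end{prop}

\begin{proof}
The algebra $A=A_c$ has fraction field $\CC(V)$, hence dimension $p$. Grade
it by minus the degree of homogeneity, so that the three kinds of generators
have degrees $1,2,3$. By the Assumption, $\dim A_1=p$. By smoothness at the
maximal ideal $A_+=\bigoplus_{i>0}A_i$, we also have $\dim A_+/A_+^2=p$.
Hence $A_+=A_1\op A_+^2$. The $p$ functions $\partial_jc/c$ therefore
generate $A$, and so they are algebraically independent. In particular
$v\mapsto v^\#$ is dominant, and $1/c$ is a cubic form in the
$\partial_jc/c$. That is, there is a cubic form $c^*$ on $V^*$ with
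\begin{equation}\label{legendre}
c^*(v^\#)=c(v)^2 .
\end{equation}

Use the symbol $\#$ also for the differential $V^*\to V$ of $c^*$. If
$\Hess_v:V\to V^*$ is the Hessian of $c$ at $v$, differentiating
(\ref{legendre}) gives
$$\Hess_v(v^{\#\#})=2c(v)v^\#=c(v)\Hess_v(v).$$
By dominance $\Hess_v$ is invertible for general $v$, so $v^{\#\#}=c(v)v$
for all $v$. Choose $u$ with $c(u)=1$. Applying (\ref{taylor}) first to
$c^*$ and then to $c$, we get
$$c^*\big(v^\#-c(v)u^\#\big)
=c(v)^2\big(1-\langle u^\#,v\rangle+\langle v^\#,u\rangle-c(v)\big)
=c(v)^2\,c(u-v).$$
Put $v=u-tw$ with $w\in V$. Since $v^\#/c(v)$ is the differential of
$\log c$ at $v$, we have $v^\#-c(v)u^\#=t\beta w+O(t^2)$. Comparing the
coefficients of $t^3$ yields
$$c^*(\beta w)=c(w)\qquad\text{for all }w\in V.$$
Thus $c$ is invariant under translation by $\ker\beta$, and the Assumption
shows that $\beta$ is invertible. As $\beta$ is symmetric, differentiating
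the last identity gives $\beta\big((\beta w)^\#\big)=w^\#$, that is,
$w^\natural=(\beta w)^\#$. Finally
$$(w^\natural)^\natural=(\beta w^\natural)^\#=w^{\#\#}=c(w)w,$$
which proves (\ref{springer}).
\end{proof}

For the other direction we use the Freudenthal--Tits construction, in the
following form (\cite[\S2.3]{rum}, \cite[\S4.2 and Appendix A]{pol}; see
also \cite{mukai}). Suppose that $c$ is the cubic norm of a semisimple Jordan
algebra. Let $\fm\subset\mathfrak{gl}(V)$ be the Lie algebra preserving $c$,
and let $E$ be a three-dimensional space with an identification
$\wedge^2E=E^*$. Then
$$\fs=\fsl(E)\op\fm\op(E\ot V)\op(E^*\ot V^*)$$
is a simple Lie algebra. In the order of the list above, it is $\fg_2$,
$\mathfrak{so}_{p+5}$, $\mathfrak f_4$, $\mathfrak e_6$, $\mathfrak e_7$ or
$\mathfrak e_8$. The subalgebra $\fsl(E)\times\fm$ acts naturally on the
other two summands. Up to nonzero constants, we have
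\begin{equation}\label{tits}
[a\ot v,b\ot v']=(a\wedge b)\ot B(v,v'),\qquad
[\alpha\ot v^*,a\ot v]=v^*(v)\,a\ot\alpha
\end{equation}
for $a,b\in E$ and $\alpha\in E^*$ with $\alpha(a)=0$.

The adjoint variety $Y\subset\PP\fs$ is the unique closed orbit of the
adjoint group. It is a Fano contact manifold, whose contact hyperplane at
$[\xi]$ is the image of the Killing orthogonal $\xi^\perp\subset\fs$ under
the infinitesimal action. Since $\fs$ is not of type $A$, we have
$\Pic Y\cong\ZZ$. The next statement is \cite[Proposition 4]{hm}, where the
verification is omitted.

\begin{prop}\label{adjoint}
If $c$ is the cubic norm of a semisimple Jordan algebra, then $Y$ is a
smooth contact compactification of $X_c$.
\end{prop}

\begin{proof}
Write $E=W\op\CC\varepsilon$, and let $e^*,f^*,\varepsilon^*$ be the basis
dual to $e,f,\varepsilon$. The element ${\rm diag}(1,1,-2)$ of $\fsl(E)$
defines a grading of $\fs$ with positive part
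$$\fs_1=W\ot V,\qquad \fs_2=\varepsilon^*\ot V^*,\qquad
\fs_3=W\ot\varepsilon^*\subset\fsl(E).$$
By (\ref{tits}), after rescaling $\fs_2$ and $\fs_3$, this is $\fn$. Adding
$\fsl(W)\subset\fsl(E)$ embeds $\fg$ in $\fs$, and so $G$ acts on $\fs$. The
Killing form gives a $G$-equivariant map $\fs\to\fg^*$. It sends
$\xi=\varepsilon\ot f^*\in\fs_{-3}$ to a nonzero multiple of $\lambda$.

Now let $h={\rm diag}(0,-1,1)$. The largest eigenvalue of $\ad h$ on $\fs$
is $2$, with eigenspace $\CC\xi$. This line is therefore preserved by the
sum of the nonnegative eigenspaces, a parabolic subalgebra of codimension
$2p+3$. It follows that $[\xi]\in Y$ and $\dim Y\le 2p+3$.

The orbit $G[\xi]\subset Y$ maps onto $G[\lambda]=X_c$, which has dimension
$2p+3$. So $G[\xi]$ is open in $Y$, and the stabilizer of $[\xi]$ has finite
index in $H$. Since $H$ is connected, $G[\xi]\cong X_c$. The contact
structures agree because $\xi^\perp\cap\fg=\ker\lambda$.
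\end{proof}

\section{Small compactifications}

A projective compactification of $X_c$ is \emph{small} if its boundary
contains no divisor. We shall find $\Spec A_c$ inside any smooth small
compactification, as an open subset of the fixed locus of a $\CC^*$-action.
Fixed loci of tori were used earlier in the study of contact manifolds,
notably in \cite{bww}.

\begin{prop}\label{small}
If $X_c$ has a smooth small compactification $\bar X$, then $\Spec A_c$ is
smooth.
\end{prop}

\begin{proof}
As the boundary has codimension at least two, $\Pic\bar X=\Pic X_c=\ZZ L$
and $\Gamma(\bar X,L^k)=\Gamma(X_c,L^k)$. The generator $L$ is ample on
$\bar X$, since it is positive on lines.

The group $GL(W)$ acts on $\fg$ by automorphisms, if we regard $\fn$ as
$$(V\ot W)\op(V^*\ot\det W)\op(W\ot\det W)$$
and let it act on $\fsl(W)$ by conjugation. Consider the subgroup $\CC^*$
given by $e\mapsto se$, $f\mapsto f$. Its fixed subspace in $\fg$ is the sum
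of $V\ot f$ and of the diagonal matrices in $\fsl(W)$, which lie in $\fh$.
Acting on $\fg^*$, it normalizes the action of $G$ and fixes $[\lambda]$, so
it preserves $\widehat X$. It therefore acts on each $\Gamma(X_c,L^k)$. It
also acts on $\bar X$, which is the closure of $X_c$ in
$\PP\Gamma(X_c,L^k)^*$ for large $k$.

The fixed locus of $\CC^*$ in a smooth variety is smooth, and its tangent
spaces are the fixed parts of the ambient tangent spaces \cite{iv}. The fixed
part of $T_{[\lambda]}\bar X=\fg/\fh$ is $V\ot f$. So the fixed component
$Z\subset\bar X$ through $[\lambda]$ is smooth and irreducible of dimension
$p$. Since $\CC^*$ commutes with $\exp(V\ot f)$, the injective map
$v\mapsto[\tau(v)]$ takes its values in $Z$, and its image is dense.

By (\ref{tau}), the section $\sigma=6a_0$ of $L$ satisfies
$\sigma\circ\tau=c$. Since $L$ is ample, the open set
$\{\sigma\neq0\}\subset\bar X$ is affine, and its regular functions are the
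quotients $F/\sigma^k$ with $F\in\Gamma(X_c,L^k)$. Pulling back by $\tau$
thus identifies the coordinate ring of the smooth affine variety
$Z\cap\{\sigma\ne0\}$ with the ring of all quotients $(F\circ\tau)/c^k$. By
Proposition \ref{restriction}, this ring is $A_c$.
\end{proof}

We can now prove the criterion. The equivalence of (1) and (3) is the theorem
of Hwang and Manivel, with the hypothesis that their proof uses.

\begin{prop}\label{main}
The following conditions are equivalent.
\begin{enumerate}
\item $c$ is the cubic norm of a semisimple Jordan algebra.
\item $X_c$ has a smooth small compactification.
\item $X_c$ has a smooth contact compactification of Picard number one.
\item $X_c$ has a smooth contact compactification which is Fano.
\item $X_c$ has a smooth contact compactification which is not of the form
$\PP T^*M$.
\end{enumerate}
\end{prop}

\begin{proof}
Proposition \ref{adjoint} shows that (1) implies (3) and (4). It also gives
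(5), because a projective $\PP T^*M$ with $\dim M\geq 2$ has Picard number at
least two. On a projective manifold of Picard number one every prime divisor
is ample, so it meets the lines of $X_c$ and cannot lie in the boundary.
Hence (3) implies (2). By Propositions \ref{small} and \ref{jordan}, (2)
implies (1). This proves the equivalence of (1), (2) and (3).

It remains to treat the two supplementary conditions. Let $\bar X$ be a
smooth contact compactification. Its contact line bundle $\bar L$ extends
$L$, and $-K_{\bar X}=(p+2)\bar L$. In particular $K_{\bar X}$ is negative on
lines. By \cite[Theorem 1.1]{kpsw}, a projective contact manifold whose
canonical bundle is not nef is either Fano with $b_2=1$ or of the form
$\PP T^*M$. So (5) implies (3).

Finally, suppose that $\bar X$ is Fano and that its boundary contains a prime
divisor $\Delta$. Let $\mathcal C$ be the closure of the family of lines in
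the Chow variety of $\bar X$. Its members have degree one for the ample
bundle $\bar L$, so they are irreducible. They have degree zero on $\Delta$,
so each is either contained in $\Delta$ or disjoint from it.

By the Assumption $\fn_1$ generates $\fn$, so the connected groups $H$ and
$SL(W)$ generate $G$. Hence $G=(H\cdot SL(W))^d$ for some $d$. As the
$SL(W)$-orbit of $[\lambda]$ is a line, any two points of $X_c$ are joined by
a chain of $d$ lines. Since $\mathcal C$ is projective, any two points of
$\bar X$ are then joined by a chain of $d$ members of $\mathcal C$. But a
chain which starts on $\Delta$ never leaves it. This contradiction shows
that (4) implies (2).
\end{proof}

\end{document}
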